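\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Non-central dipole problems on all surfaces]{Non-central Dipole Problems on All Surfaces and Generalized Zonal Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pw}{\mathsf{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\begin{abstract}
The $(p,q,n)$-dipole problem asks for the number of loopless two-vertex maps with $n$ edges, in a given surface, in which two distinguished edges are $p$ steps apart at one vertex and $q$ steps apart at the other. Jackson and Sloss gave a formula for orientable surfaces when $q=n-1$. Among non-orientable surfaces, the projective plane and the Klein bottle were treated by Yang and Liu. We give an explicit formula for all $p$, $q$ and $n$, on every closed surface, orientable or not. It also records the face degree sequence, and it extends to any number of distinguished edges. The proof expresses the generalized characters that arise in terms of ordinary characters and zonal spherical functions, and evaluates these with an identity of Carlsson and Okounkov. We also give a bijection between $(p,n-1,n)$-dipoles and $(n+1-p,n-1,n)$-dipoles on every surface, which answers a question of Jackson and Sloss.
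\end{abstract}

\maketitle

\section{Introduction}

Maps with prescribed vertex and face degrees can be counted with characters of the symmetric group when the surface is orientable, and with zonal polynomials when orientability is not required \cite{GJ,HSS}. Both methods need the problem to be \emph{central}, that is, invariant under every relabelling of the edges. Centrality is lost when some edges are distinguished and the distances between them are prescribed. Jackson and Sloss \cite{JS} solved one such problem, the $(p,n-1,n)$-dipole problem on orientable surfaces, by moving it into a commutative centralizer algebra and evaluating the generalized characters of Strahov \cite{Strahov}. The present paper removes the restriction on the distances, the restriction on the surface, and the restriction to two distinguished edges.

\subsection{The $(p,q,n)$-dipole problem on an arbitrary surface}

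By a \emph{dipole} we mean a 2-cell embedding, in a closed surface, of the graph with two vertices joined by $n$ edges. It is \emph{rooted} by choosing a vertex, an edge, and a sense of rotation at the root vertex. This sense is carried along the root edge to the other vertex. Rooted dipoles are counted up to homeomorphisms that preserve the rooting. On an orientable surface this is the usual notion, since the rooting orients the surface.

\begin{defn}
An edge has \emph{jumps} $(p,q)$ if it is the $p$th edge after the root edge around the root vertex, and the $q$th around the other vertex. For $1\le p,q\le n-1$, a \emph{$(p,q,n)$-dipole} is a rooted dipole with $n$ edges, one of which has jumps $(p,q)$.
\end{defn}

Give a face of degree $2r$ the weight $\pw_r$, and give a dipole the product of the weights of its faces. Let $D^{(1)}_{p,q,n}$ be the total weight of the orientable $(p,q,n)$-dipoles, and $D^{(2)}_{p,q,n}$ the total weight of all of them. Write $F[t]$ for the result of setting every $\pw_r$ equal to $t$ in $F$. By Euler's formula, the numbers of $(p,q,n)$-dipoles in the sphere with $g$ handles and in the sphere with $h$ crosscaps are, respectively,
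\begin{equation}\label{eq:surfaces}
[t^{n-2g}]\,D^{(1)}_{p,q,n}[t]\qquad\text{and}\qquad [t^{n-h}]\bigl(D^{(2)}_{p,q,n}[t]-D^{(1)}_{p,q,n}[t]\bigr).
\end{equation}

The problem comes from the work of Constable \emph{et al.} \cite{Con} on Yang--Mills theory. Visentin and Wieler \cite{VW} solved it on the torus and the double torus. Procedures that treat orientable surfaces one genus at a time appear in \cite{EK} and \cite{JS2}. The main theorem of \cite{JS} determines $D^{(1)}_{p,n-1,n}[t]$. For non-orientable surfaces, the only results we know are those of Yang and Liu \cite{YL}, for $h=1$ and $h=2$. The central problem, with no second distinguished edge, is equivalent to counting signed permutations by the cycles of their breakpoint graphs. Grusea and Labarre \cite{GL} solved it by a sum over near hooks.

We determine $D^{(1)}_{p,q,n}$ and $D^{(2)}_{p,q,n}$ for all $p$, $q$ and $n$ by one formula (Theorem \ref{thm:main}). It is a sum over partitions with at most four parts larger than $2$. After the specialization in \eqref{eq:surfaces}, everything in it is built from explicit products of hook lengths and contents. We also give a bijective proof of the symmetry between $p$ and $n+1-p$ at $q=n-1$, valid on every surface (Theorem \ref{thm:symmetry}). For orientable surfaces the symmetry was proved algebraically in \cite{JS}, where a combinatorial proof was posed as an open problem.

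\subsection{Dipoles with several distinguished edges}

The \emph{sign} of an edge is $+$ if it forms a two-sided closed curve with the root edge, and $-$ otherwise. The root edge has sign $+$. A dipole is orientable exactly when all its edges have sign $+$.

\begin{prob}\label{prob:k}
Determine the total weight of the rooted dipoles with $n$ edges and distinguished edges $A_1,\dots,A_k$, where $A_1$ is the root edge and the jumps and signs of $A_2,\dots,A_k$ are prescribed.
\end{prob}

This is solved in Theorem \ref{thm:k}, by a formula whose number of summation indices depends only on $k$.

Both solutions rest on the same idea. We colour the vertices and weight each edge by its colour, which is a central operation. Lagrange interpolation in these weights then forces each distinguished edge onto a vertex of a chosen colour. This reduces the problem to ordinary characters, or zonal spherical functions, at partitions with at most $k$ parts.

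\subsection{Organization of the paper}

Section \ref{sec:background} collects what is needed about Jack functions and perfect matchings. Section \ref{sec:encoding} writes the dipole series as a scalar product. Section \ref{sec:characters} evaluates the generalized characters in this scalar product, and Section \ref{sec:applications} contains the enumerative theorems.

\section{Background Definitions and Results}\label{sec:background}

Throughout, $\alpha\in\{1,2\}$. The value $1$ corresponds to orientable surfaces and the value $2$ to all surfaces.

\subsection{Partitions and Jack symmetric functions}

Let $\kappa'$ be the conjugate of the partition $\kappa$. For the box $\square$ in row $i$ and column $j$, put
\[
c(\square):=\alpha(j-1)-(i-1),\qquad h_{\rho\kappa}(\square):=\alpha(\rho_i-j)+\kappa'_j-i .
\]
We call $c(\square)$ the \emph{content} of the box. Define
\begin{gather*}
N_{\rho\kappa}(u):=\prod_{\square\in\rho}\bigl(h_{\rho\kappa}(\square)+1+u\bigr)\prod_{\square\in\kappa}\bigl(h_{\kappa\rho}(\square)+\alpha-u\bigr),\\
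j_\rho:=N_{\rho\rho}(0),\qquad \theta_\rho:=\prod_{\square\in\rho,\ \square\neq(1,1)}c(\square).
\end{gather*}
Write $\nu\nearrow\lambda$ if $\lambda/\nu$ is one box. In that case put
\[
P(\nu,\lambda):=\prod_{\text{row}}\frac{h_{\nu\nu}(\square)+1}{h_{\lambda\lambda}(\square)+1}\ \prod_{\text{column}}\frac{h_{\nu\nu}(\square)+\alpha}{h_{\lambda\lambda}(\square)+\alpha},
\]
where the products are over the boxes of $\nu$ in the row and in the column of $\lambda/\nu$. Finally, let
\[
\cH_k:=\{\lambda:\lambda_{\alpha k+1}\le k\}.
\]
A member of $\cH_k$ is determined by its first $\alpha k$ rows and first $k$ columns. The set $\cH_1$ consists of the hooks if $\alpha=1$, and of the near hooks $(a,b,1,\dots,1)$ if $\alpha=2$.

Regard the $\pw_r$ as power sums. Let $(\cdot,\cdot)$ be the scalar product with $(1,1)=1$ in which multiplication by $\pw_r$ is adjoint to $\alpha r\,\partial/\partial\pw_r$. Let $J_\lambda$ be the Jack function with parameter $\alpha$, normalized so that $\pw_1^{|\lambda|}$ has coefficient $1$. It is a multiple of a Schur function if $\alpha=1$, and the zonal polynomial if $\alpha=2$. By \cite{Stanley89} or \cite[VI.10]{Mac}, the $J_\lambda$ are orthogonal and
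\begin{equation}\label{eq:jack}
(J_\lambda,J_\lambda)=j_\lambda,\qquad J_\lambda[t]=\prod_{\square\in\lambda}(t+c(\square)),\qquad \pw_1J_\nu=\sum_{\lambda:\,\nu\nearrow\lambda}P(\nu,\lambda)J_\lambda .
\end{equation}
It follows that $\theta_\lambda$ is the coefficient of $\pw_{|\lambda|}$ in $J_\lambda$ for $\lambda\ne\emptyset$, and that $\pw_1^m=\alpha^mm!\sum_{\mu\vdash m}J_\mu/j_\mu$.

\begin{thm}[Carlsson and Okounkov {\cite[\S2.3]{CO}}]
Let $E$ be multiplication by the sum $1+e_1+e_2+\cdots$ of the elementary symmetric functions, and let $E^*$ be its adjoint. Then
\[
\bigl(E^{(u+1-\alpha)/\alpha}(E^*)^{-u/\alpha}J_\rho,\ J_\kappa\bigr)=(-1)^{|\rho|+|\kappa|}N_{\rho\kappa}(u).
\]
\end{thm}

The parameters $\theta$ and $m$ of \cite{CO} are $1/\alpha$ and $(u+1-\alpha)/\alpha$. Conjugation by $\pw_r\mapsto(-1)^r\pw_r$ removes the sign. It turns $E$ into $\exp(-\sum_r\pw_r/r)$, and turns $(E^*)^{-u/\alpha}$ into the shift $\pw_r\mapsto\pw_r+u$. The theorem therefore says that
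\begin{equation}\label{eq:CO}
J_\rho(\pw_1+u,\pw_2+u,\dots)=\exp\Bigl(\frac{u+1-\alpha}{\alpha}\sum_{r\ge1}\frac{\pw_r}{r}\Bigr)\sum_\kappa\frac{N_{\rho\kappa}(u)}{j_\kappa}J_\kappa .
\end{equation}

\subsection{The space of matchings}

Give each edge $e\in\{1,\dots,n\}$ two \emph{sides} $e^+$ and $e^-$. If $\alpha=2$, let $G_n$ be the group of all permutations of the sides, and $\cM_n$ the set of all perfect matchings of the sides. If $\alpha=1$, let $G_n$ be the group of sign-preserving permutations, and $\cM_n$ the set of perfect matchings that pair plus sides with minus sides. Let $\delta_n$ be the matching with pairs $\{e^+,e^-\}$. For $\sigma,\tau\in\cM_n$, let $\Lambda(\sigma,\tau)\vdash n$ list half the lengths of the cycles of $\sigma\cup\tau$.

Let $V_n$ be the real vector space with orthonormal basis $\cM_n$ and scalar product $\langle\cdot,\cdot\rangle$. Scalars are extended when indeterminates are present. Let $\Omega$ be the operator with entries $\langle\sigma,\Omega\tau\rangle=\pw_{\Lambda(\sigma,\tau)}$. We use the following classical facts \cite[I.7, VII.2]{Mac}, \cite{HSS}. As a $G_n$-module, $V_n=\bigoplus_{\lambda\vdash n}V_\lambda$, where $V_\lambda$ is the irreducible module $S^\lambda\otimes S^\lambda$ if $\alpha=1$, and $S^{2\lambda}$ if $\alpha=2$. If $\Pi_\lambda$ is the orthogonal projection onto $V_\lambda$, then
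\begin{equation}\label{eq:spectral}
\Omega=\sum_{\lambda\vdash n}J_\lambda\Pi_\lambda .
\end{equation}
Since $\langle\delta_m,\Omega\delta_m\rangle=\pw_1^m$, this gives
\begin{equation}\label{eq:norm}
\|\Pi_\mu\delta_m\|^2=\alpha^mm!/j_\mu .
\end{equation}

Let $\iota:V_{n-1}\to V_n$ adjoin the pair $\{n^+,n^-\}$, and let $\iota^*$ be its adjoint. For edges $e\neq e'$, let $Q_{e,e'}$ be half the sum of the transpositions in $G_n$ that exchange a side of $e$ with a side of $e'$. Put $Y_n:=\sum_{e<n}Q_{e,n}$. This is a Jucys--Murphy element, of the kind used for matchings in \cite{Mat,ZJ}.

\begin{lemma}\label{lem:JM}
Let $\lambda\vdash n$.
\begin{enumerate}
\item $\iota^*\Pi_\lambda\iota=\sum_{\nu\nearrow\lambda}P(\nu,\lambda)\Pi_\nu$.
\item For $\sigma\in\cM_{n-1}$, the vector $Y_n\iota\sigma$ is the sum of all members of $\cM_n$ obtained by replacing a pair $\{\ell,\ell'\}$ of $\sigma$ with $\{\ell,n^+\}$ and $\{n^-,\ell'\}$.
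\item If $\nu\nearrow\lambda$, then $Y_n$ acts on the image of $\Pi_\lambda\iota\Pi_\nu$ as the scalar $c(\lambda/\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compare coefficients of $J_\lambda$ in $\iota^*\Omega\iota=\pw_1\Omega$. For (2), each such matching arises from exactly two transpositions, $(\ell'\ n^+)$ and $(\ell\ n^-)$.

For (3), recall that the sum of all transpositions acts on a Specht module as the sum of column index minus row index over its boxes. So the sum $\Sigma_n$ of the transpositions in $G_n$ acts on $V_\lambda$ as $2\sum_{\square\in\lambda}c(\square)+(\alpha-1)n$. Now use $\Sigma_n=\Sigma_{n-1}+2Y_n+(\alpha-1)(n^+\,n^-)$. When $\alpha=2$, the transposition $(n^+\,n^-)$ fixes the image pointwise.
\end{proof}

\section{An encoding for dipoles with distinguished edges}\label{sec:encoding}

Let $m:=n-k$. Call the edges $1,\dots,m$ \emph{ordinary}, and put $A_i:=m+i$. Let $\ba=(a_1,\dots,a_k)$ be a list of non-negative integers with sum $m$. Define $K_\ba\in V_n$ to be the sum of all $\sigma\in\cM_n$ for which $\sigma\cup\delta_n$ has exactly $k$ cycles, the $i$th containing $A_i$ and $a_i$ ordinary edges. If $g\in G_n$ fixes the sides of the ordinary edges, then $gK_\ba$ is the sum of the $\sigma$ for which $\sigma\cup\delta_m$ consists of $k$ paths, the $i$th running from $g(A_i^+)$ to $g(A_i^-)$ through $a_i$ ordinary edges.

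Take an instance of Problem \ref{prob:k}, and let $\varepsilon_i$ be the sign of $A_i$. If $\alpha=1$, we count only orientable dipoles, so every $\varepsilon_i$ is $+$. The jumps determine the following data. Going around the root vertex from $A_i$ in its sense of rotation, we pass $a_i$ ordinary edges and reach the distinguished edge $A_{i'}$. Going around the other vertex from $A_i$ \emph{against} its sense of rotation, we pass $b_i$ ordinary edges and reach $A_{i''}$. Define $g_1,g_2\in G_n$, fixing the ordinary sides, by
\[
g_1(A_i^+)=A_i^+,\quad g_1(A_i^-)=A_{i'}^-,\qquad g_2(A_i^+)=A_i^{\varepsilon_i},\quad g_2(A_i^-)=A_{i''}^{-\varepsilon_{i''}},
\]
and put $\pi:=g_1^{-1}g_2$.

\begin{lemma}\label{lem:encoding}
The total weight in Problem \ref{prob:k} is $\langle K_\ba,\Omega\pi K_\bb\rangle/(\alpha^mm!)$. In particular, with $m=n-2$ and $Q:=Q_{n-1,n}$,
\[
D^{(\alpha)}_{p,q,n}=\frac{1}{\alpha^mm!}\Bigl\langle K_{(p-1,\,n-p-1)},\ \Omega\Bigl(1+\frac{\alpha-1}{\alpha}Q\Bigr)K_{(n-q-1,\,q-1)}\Bigr\rangle .
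\]
\end{lemma}

\begin{proof}
Name the sides of each $A_i$ so that the rotation at the root vertex crosses it from $A_i^-$ to $A_i^+$. The reversed rotation at the other vertex then crosses it from $A_i^{-\varepsilon_i}$ to $A_i^{\varepsilon_i}$. Label the ordinary edges arbitrarily. Name their sides by the same rule if $\alpha=1$, and arbitrarily if $\alpha=2$. There are $\alpha^mm!$ choices.

The corners at the root vertex pair the sides into a matching $\sigma$, and the corners at the other vertex give a matching $\tau$. Different choices give different matchings $\sigma$, since the labels can be read from $\sigma$ starting at $A_1^+$. The pair $(\sigma,\tau)$ says how $n$ bands are attached to two discs, so it determines the dipole. The faces are the cycles of $\sigma\cup\tau$. The pairs that occur are exactly those in which $\sigma$ is a term of $g_1K_\ba$ and $\tau$ is a term of $g_2K_\bb$. Since $\Omega$ commutes with $G_n$, the first statement follows.

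For $k=2$, we have $\pi=1$ if $\varepsilon_2=+$, and $\pi=(A_1^-\,A_2^+)$ if $\varepsilon_2=-$. The second case occurs only for $\alpha=2$. Then the transpositions $(A_i^+\,A_i^-)$ fix $K_\ba$ and $K_\bb$, so the four transpositions in $2Q$ all give the same scalar product. Hence $(A_1^-\,A_2^+)$ may be replaced by $Q/2$.
\end{proof}

\section{Explicit formulae for the generalized characters}\label{sec:characters}

By Lemma \ref{lem:encoding} and \eqref{eq:spectral}, we need the coordinates of $K_\ba$ along orthogonal vectors in the spaces $V_\lambda$. We call these coordinates \emph{generalized characters}, or \emph{generalized zonal characters} when $\alpha=2$. Put
\[
K(\bx):=\sum_\ba K_\ba\,x_1^{a_1}\cdots x_k^{a_k}.
\]

\subsection{Ordinary characters at partitions with few parts}

Write $F[X_k]$ for the result of the substitution $\pw_r\mapsto u_1x_1^r+\dots+u_kx_k^r$, and define
\[
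\Theta_\rho(\bx):=[u_1\cdots u_k]\,J_\rho[X_k].
\]
This polynomial records the terms of $J_\rho$ that are products of exactly $k$ power sums.

\begin{lemma}\label{lem:support}
If $\rho\notin\cH_k$, then every monomial of $J_\rho$ is a product of more than $k$ power sums. In particular $\Theta_\rho(x_1,\dots,x_k)=0$.
\end{lemma}

\begin{proof}
Let $\Phi(z)=\exp(-\sum_r\pw_rz^r/r)$ and $\Psi(z)=\Phi(z)^{-1/\alpha}$. By the Pieri rules \cite[VI.6, VI.10]{Mac}, multiplying a Jack function by a coefficient of $\Psi$ adds a horizontal strip to its index, and multiplying by a coefficient of $\Phi$ adds a vertical strip. We have
\[
\sum_r\pw_rz^r=-z\Phi'(z)\Psi(z)^\alpha .
\]
So a product of at most $k$ power sums involves only shapes built from $\alpha k$ horizontal strips followed by $k$ vertical strips. These shapes lie in $\cH_k$, so the product is orthogonal to $J_\rho$. The result follows because the products of power sums are an orthogonal basis.
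\end{proof}

The next lemma iterates \eqref{eq:CO}, as is done for linear quivers in instanton counting.

\begin{lemma}\label{lem:Theta}
For $k=2$ and $\rho\neq\emptyset$, we have $\Theta_\rho(x,1)=\sum_{0<i<|\rho|}\vartheta_{\rho,i}\,x^i$, where
\begin{equation}\label{eq:vartheta}
\vartheta_{\rho,i}=\sum_{\kappa\vdash i,\ \kappa\in\cH_1}\frac{\theta_\kappa}{j_\kappa}\,[u]N_{\rho\kappa}(u)\ -\ \frac{\alpha-1}{\alpha i}\,\theta_\rho .
\end{equation}
For general $k$, with $\kappa^0=\emptyset$ and $\kappa^k=\rho$,
\begin{multline}\label{eq:chain}
\Theta_\rho(\bx)=[u_1\cdots u_k]\prod_{i<l}\Bigl(1-\frac{x_i}{x_l}\Bigr)^{u_i(\alpha-1-u_l)/\alpha}\\
\times\sum_{\kappa^1\in\cH_1,\dots,\kappa^{k-1}\in\cH_{k-1}}\ \prod_{i=1}^k\frac{N_{\kappa^i\kappa^{i-1}}(u_i)}{j_{\kappa^{i-1}}}\,x_i^{|\kappa^i|-|\kappa^{i-1}|}.
\end{multline}
The right side is read as $x_k^{|\rho|}$ times a power series in the ratios $x_i/x_{i+1}$. Only terms with $|\kappa^i|\le r_1+\dots+r_i$ for all $i$ contribute to its coefficient of $x_1^{r_1}\cdots x_k^{r_k}$.
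\end{lemma}

\begin{proof}
The coefficient of $x^i$ in $\Theta_\rho(x,1)$ is $\partial^2J_\rho/\partial\pw_i\,\partial\pw_{|\rho|-i}$. This is the coefficient of $u\pw_i$ on the left of \eqref{eq:CO}. On the right, $\pw_i$ comes either from some $J_\kappa$ with $\kappa\vdash i$, or from the exponential together with $N_{\rho\emptyset}(u)=J_\rho[u]=\theta_\rho u+O(u^2)$. Since $\theta_\kappa=0$ outside $\cH_1$, this gives \eqref{eq:vartheta}.

Next put $u=u_k$ and $\pw_r=\sum_{i<k}u_i(x_i/x_k)^r$ in \eqref{eq:CO}. By homogeneity,
\[
J_\rho[X_k]=\prod_{i<k}\Bigl(1-\frac{x_i}{x_k}\Bigr)^{u_i(\alpha-1-u_k)/\alpha}\sum_\kappa\frac{N_{\rho\kappa}(u_k)}{j_\kappa}\,x_k^{|\rho|-|\kappa|}J_\kappa[X_{k-1}].
\]
Work modulo $u_1^2,\dots,u_k^2$. By Lemma \ref{lem:support}, the terms with $\kappa\notin\cH_{k-1}$ vanish. Repeating this step gives \eqref{eq:chain}.
\end{proof}

\subsection{Placing the distinguished edges by interpolation}

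Let $\varphi_1,\dots,\varphi_k$ be polynomials in $z$ whose coefficients are rational in $\bx$. Define
\[
R(\varphi_1,\dots,\varphi_k):=\sum_{\sigma\in\cM_n}\sigma\prod_C\Bigl(\sum_{l=1}^ku_l\,x_l^{o(C)}\prod_{i:\,A_i\in C}\varphi_i(x_l)\Bigr),
\]
where $C$ runs over the cycles of $\sigma\cup\delta_n$ and $o(C)$ is the number of ordinary edges on $C$. We think of $l$ as the colour of $C$. The vector $R$ is linear in each $\varphi_i$.

\begin{lemma}\label{lem:colour}
If $\varphi_i(x_i)=1$ and $\varphi_i(x_l)=0$ for all $l\ne i$, then
\[
K(\bx)=[u_1\cdots u_k]\,R(\varphi_1,\dots,\varphi_k).
\]
\end{lemma}

\begin{proof}
In a non-zero term, the cycle through $A_i$ has colour $i$. These $k$ cycles are therefore distinct, and they contribute $u_1\cdots u_k$. So in a term of the required degree there is no other cycle.
\end{proof}

\subsection{Two distinguished edges}\label{sec:two}

Let $k=2$, $n\ge3$ and $(x_1,x_2)=(x,1)$. Let $\mu\subset\lambda$ be partitions of $n-2$ and $n$, and let $c_1,c_2$ be the contents of the boxes of $\lambda/\mu$. There are one or two partitions $\nu$ with $\mu\nearrow\nu\nearrow\lambda$. Put $d_\nu:=c(\lambda/\nu)-c(\nu/\mu)$, and
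\begin{align*}
F_\lambda&:=\Theta_\lambda(x,1),\\
F_\nu&:=c(\lambda/\nu)\,\Theta_\nu(x,1)+\theta_\nu(1+x^{n-1}),\\
F_\mu&:=c_1c_2\,\Theta_\mu(x,1)+(c_1+c_2)\theta_\mu(1+x^{n-2}).
\end{align*}
If there is only one $\nu$, put $\bar F:=F_\nu$ and $\Delta:=0$. If there are two, $\nu$ and $\tilde\nu$, then $d_{\tilde\nu}=-d_\nu\neq0$, and we put
\[
\bar F:=\frac{F_\nu+F_{\tilde\nu}}2,\qquad\Delta:=\frac{F_\nu-F_{\tilde\nu}}{2d_\nu}.
\]
In both cases $F_\nu=\bar F+d_\nu\Delta$. Define power series in $x$ by
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma_+^{\lambda/\mu}:=\frac{(1+x)(\bar F+\alpha\Delta)-F_\lambda-xF_\mu}{(1-x)^2},\\
\Gamma_-^{\lambda/\mu}:=\frac{(1+x)(\bar F-\Delta)-F_\lambda-xF_\mu}{(1-x)^2},\qquad
\Gamma_0^{\lambda/\mu}:=\frac{\Delta}{x-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:two}
There are pairwise orthogonal vectors $\xi_i^{\lambda/\mu}\in V_\lambda$, indexed by $\mu\subset\lambda$ and $i\in\{+,-,0\}$, some possibly zero, such that
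\[
K(x,1)=\sum_{\mu\subset\lambda}\ \sum_i\Gamma_i^{\lambda/\mu}\xi_i^{\lambda/\mu}.
\]
For $i=+,-,0$ respectively, $Q$ acts on $\xi_i^{\lambda/\mu}$ as $\alpha$, $-1$, $0$. Moreover,
\[
\|\xi_i^{\lambda/\mu}\|^2=\frac{\alpha^mm!}{j_\mu}\sum_\nu P(\mu,\nu)P(\nu,\lambda)\,\omega_i(d_\nu),
\]
where $\omega_+(d)=\frac{d+1}{\alpha+1}$, $\omega_-(d)=\frac{\alpha-d}{\alpha+1}$ and $\omega_0(d)=(d+1)(d-\alpha)$.
\end{lemma}

\begin{proof}
Write $A=n-1$, $B=n$ and $s=(A^+B^+)(A^-B^-)$. For each chain $\mu\nearrow\nu\nearrow\lambda$, let
\[
\xi_\nu:=\Pi_\lambda\iota\Pi_\nu\iota\Pi_\mu\delta_m .
\]
By Lemma \ref{lem:JM}(1) and \eqref{eq:norm}, the vectors of different chains are orthogonal, their sum is $\delta_n$, and $\|\xi_\nu\|^2=\alpha^mm!\,P(\mu,\nu)P(\nu,\lambda)/j_\mu$.

\smallskip
\noindent\textbf{The three vectors.} Fix $\mu$ and $\lambda$, and put $\xi:=\sum_\nu\xi_\nu=\Pi_\lambda\iota^2\Pi_\mu\delta_m$. Then $s\xi=\xi$.

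Identify $V_2$ with the span of the matchings of the sides of $A$ and $B$. The map $v\mapsto\Pi_\lambda(\Pi_\mu\delta_m\otimes v)$ from $V_2$ to $V_n$ commutes with $Q$ and sends $\delta_2$ to $\xi$. By Lemma \ref{lem:JM}(3) for two edges, $\delta_2$ is a sum of eigenvectors of $Q$ with eigenvalues $\alpha$ and $-1$. Hence
\[
\xi=\xi_++\xi_-,\qquad Q\xi_+=\alpha\xi_+,\qquad Q\xi_-=-\xi_- .
\]
Both $\xi_+$ and $\xi_-$ are fixed by $s$, because $s$ commutes with $Q$.

Put $\xi_0:=(s-1)Y_A\xi$, so that $s\xi_0=-\xi_0$. The element $(A^+B^+)+(A^-B^-)$ is unchanged by right multiplication by $s$, so it annihilates $\xi_0$. If $\alpha=2$, then $\xi_0$ is fixed by $(A^+A^-)$ and $(B^+B^-)$. Conjugating by the second of these shows that $(A^+B^-)+(A^-B^+)$ also annihilates $\xi_0$. In both cases $Q\xi_0=0$.

Since $Q$ is symmetric, $\xi_+$, $\xi_-$ and $\xi_0$ are orthogonal. They lie in $V_\lambda$. They also lie in the $V_\mu$-isotypic component for $G_m$, because $Q$, $s$ and $Y_A$ commute with $G_m$. So vectors belonging to different pairs $\mu\subset\lambda$ are orthogonal as well.

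\smallskip
\noindent\textbf{Their norms.} By Lemma \ref{lem:JM}(3), $(Y_B-Y_A)\xi_\nu=d_\nu\xi_\nu$. Since $Y_B=sY_As+Q$,
\begin{equation}\label{eq:dsum}
\sum_\nu d_\nu\xi_\nu=\alpha\xi_+-\xi_-+\xi_0 .
\end{equation}
Taking the scalar products among $\xi$ and \eqref{eq:dsum} gives
\begin{align*}
\|\xi_+\|^2+\|\xi_-\|^2&=\sum\nolimits_\nu\|\xi_\nu\|^2,\\
\alpha\|\xi_+\|^2-\|\xi_-\|^2&=\sum\nolimits_\nu d_\nu\|\xi_\nu\|^2,\\
\alpha^2\|\xi_+\|^2+\|\xi_-\|^2+\|\xi_0\|^2&=\sum\nolimits_\nu d_\nu^2\|\xi_\nu\|^2 .
\end{align*}
The stated norms are the solution of this system.

\smallskip
\noindent\textbf{The expansion.} Apply Lemma \ref{lem:colour} with $\varphi_1=(z-1)/(x-1)$ and $\varphi_2=(z-x)/(1-x)$. Since $R(1,z)=sR(z,1)$,
\begin{equation}\label{eq:four}
(1-x)^2K(x,1)=[u_1u_2]\bigl((x+s)R(z,1)-R(z,z)-xR(1,1)\bigr).
\end{equation}
A distinguished edge with polynomial $z$ is weighted like an ordinary edge. One with polynomial $1$ either forms a cycle by itself, of weight $u:=u_1+u_2$, or is inserted into another cycle without changing its weight. So Lemma \ref{lem:JM} and \eqref{eq:spectral} give, with sums over all chains,
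\begin{align*}
R(z,z)&=\Omega[X_2]\delta_n=\sum J_\lambda[X_2]\,\xi_\nu,\\
R(z,1)&=(u+Y_B)\iota\,\Omega[X_2]\delta_{n-1}=\sum(u+c(\lambda/\nu))J_\nu[X_2]\,\xi_\nu,\\
R(1,1)&=(u+Y_B)\iota(u+Y_A)\iota\,\Omega[X_2]\delta_m=\sum(u+c_1)(u+c_2)J_\mu[X_2]\,\xi_\nu .
\end{align*}
For $\rho\ne\emptyset$, the polynomial $J_\rho[X_2]$ in $u_1,u_2$ has no constant term, and its linear part is $\theta_\rho(u_1x^{|\rho|}+u_2)$. The coefficients of $u_1u_2$ in the three scalars above are therefore $F_\lambda$, $F_\nu$ and $F_\mu$. By \eqref{eq:dsum}, the pair $\mu\subset\lambda$ contributes
\[
(x+s)\bigl(\bar F\xi+\Delta(\alpha\xi_+-\xi_-+\xi_0)\bigr)-(F_\lambda+xF_\mu)\xi
\]
to \eqref{eq:four}. As $s\xi_\pm=\xi_\pm$ and $s\xi_0=-\xi_0$, this equals $(1-x)^2\sum_i\Gamma_i^{\lambda/\mu}\xi_i$.
\end{proof}

\subsection{Any number of distinguished edges}

Let $\hat\lambda$ be the diagram $2\lambda$ if $\alpha=2$, and two disjoint copies of $\lambda$ if $\alpha=1$. Order the sides by $1^+<1^-<2^+<\cdots$. A \emph{tableau} of shape $\hat\lambda/\hat\mu$ is a standard filling with the sides of the edges $|\mu|+1,\dots,|\lambda|$. If $\alpha=1$, the plus sides must fill the first copy and the minus sides the second.

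We recall Young's orthogonal form \cite{OV}. Let $\ell<\ell'$ be consecutive sides, or consecutive sides of one sign if $\alpha=1$. On orthonormal vectors $v_U$ indexed by the tableaux of a given shape, set
\begin{equation}\label{eq:young}
(\ell\ \ell')\,v_U=d^{-1}v_U+\sqrt{1-d^{-2}}\ v_{(\ell\,\ell')U}.
\end{equation}
Here $d$ is the value of column index minus row index at $\ell'$, less its value at $\ell$. This defines a representation, which is isomorphic to $V_\lambda$ when $\mu=\emptyset$. Write $g_{U,U'}$ for the matrix entries of a permutation $g$ in it.

A chain $S=(\mu\nearrow\cdots\nearrow\lambda)$ gives a tableau $\hat S$ of shape $\hat\lambda/\hat\mu$, in which the two sides of each edge fill the two boxes added at the corresponding step. Let $P(S)$ be the product of $P$ over the steps of $S$. We write unions of tableaux by juxtaposition. Doubled tableaux are used in this way in \cite{ZJ}; we prove the next lemma because the signs matter here.

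\begin{lemma}\label{lem:signs}
The spaces $V_\lambda$ have orthonormal bases satisfying \eqref{eq:young} such that, for $U$ of shape $\hat\mu$,
\[
\iota^rv_U=\sum_S\sqrt{P(S)}\ v_{U\hat S},
\]
where $S$ runs over the chains of $r$ steps starting at $\mu$.
\end{lemma}

\begin{proof}
It suffices to treat $r=1$. We choose the bases by induction on $n=|\lambda|$. Take any orthonormal basis of $V_\lambda$ satisfying \eqref{eq:young}. If $\nu\nearrow\lambda$, then $\hat\lambda/\hat\nu$ has one tableau, so $V_\nu$ occurs once in the restriction of $V_\lambda$ to $G_{n-1}$. By Schur's lemma and Lemma \ref{lem:JM}(1), $\Pi_\lambda\iota$ acts on $V_\nu$ by appending that tableau and multiplying by $\pm\sqrt{P(\nu,\lambda)}$. It vanishes on all other $V_\nu$. We show that the sign does not depend on $\nu$, after which we may negate the basis of $V_\lambda$ if necessary.

Let $\nu\neq\tilde\nu$ both precede $\lambda$, and let $\mu=\nu\cap\tilde\nu$. Write $A=n-1$ and $B=n$, and fix $U$ of shape $\hat\mu$. Describe an extension of $U$ to $\hat\lambda$ by a word which records, for $A^+,A^-,B^+,B^-$ in turn, whether the side lies in the double of $\nu/\mu$ (letter $a$) or of $\tilde\nu/\mu$ (letter $b$). By induction,
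\[
v:=\Pi_\lambda\iota^2v_U=\beta v_{aabb}+\tilde\beta v_{bbaa},
\]
where $\beta$ and $\tilde\beta$ have the two signs in question.

Every vector in the image of $\Pi_\lambda\iota^2$ satisfies
\begin{align*}
(A^+B^+)v&=(A^-B^-)v&&\text{if }\alpha=1,\\
(A^+A^-)(A^-B^+)v&=(B^+B^-)(A^-B^+)v&&\text{if }\alpha=2,
\end{align*}
because both permutations carry $\{A^+,A^-\},\{B^+,B^-\}$ to $\{A^+,B^-\},\{A^-,B^+\}$. By \eqref{eq:young}, the coefficient of $v_{abba}$ is a positive multiple of $\tilde\beta$ on the left and a positive multiple of $\beta$ on the right. So the signs agree.
\end{proof}

For $\br\in\{1,\dots,k\}^k$, let $|\br|:=r_1+\dots+r_k$ and
\[
L_\br(\bx):=\prod_{i=1}^k\Bigl([z^{r_i}]\ \frac{z}{x_i}\prod_{l\ne i}\frac{z-x_l}{x_i-x_l}\Bigr).
\]
Fix a permutation $g^\br$ of the plus sides of the edges $m+1,\dots,m+|\br|$ that has $k$ cycles, the $i$th of length $r_i$ and containing $A_i^+$. Let $\mu\vdash m$ and $\lambda\vdash n$. For a tableau $U$ of shape $\hat\lambda/\hat\mu$, define
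\begin{equation}\label{eq:GammaU}
\Gamma_U(\bx):=\sum_\br L_\br(\bx)\sum_{\substack{\rho\vdash m+|\br|\\ \rho\in\cH_k}}\Theta_\rho(\bx)\sum_{S,T}\sqrt{P(S)P(T)}\ g^\br_{U\hat S,\,\hat T},
\end{equation}
where $S$ runs over the chains from $\lambda$ to $\rho$, and $T$ over the chains from $\mu$ to $\rho$. The shape $\hat\rho/\hat\mu$ has at most $2k^2$ boxes. Hence the innermost sum has a number of terms bounded in terms of $k$, and each matrix entry comes from a number of applications of \eqref{eq:young} bounded in terms of $k$.

For $v\in V_\mu$, define $v*U\in V_\lambda$ linearly by $v_W*U=v_{WU}$.

\begin{lemma}\label{lem:many}
$K(\bx)=\sum_{\mu\subset\lambda}\sum_U\Gamma_U(\bx)\,(\Pi_\mu\delta_m)*U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:colour} and multilinearity,
\[
K(\bx)=\sum_\br L_\br(\bx)\,[u_1\cdots u_k]\,R(z^{r_1},\dots,z^{r_k}).
\]
Fix $\br$, and let $n'=m+|\br|$ and $\sigma\in\cM_n$. The union of $\iota^{n'-n}\sigma$ and $g^\br\delta_{n'}$ is obtained from $\sigma\cup\delta_n$ by replacing each pair $\{A_i^+,A_i^-\}$ of $\delta_n$ with a path that uses $r_i$ pairs of $g^\br\delta_{n'}$. A cycle $C$ thus acquires half-length $o(C)+\sum_{A_i\in C}r_i$. Comparing coefficients of $\sigma$ gives
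\[
R(z^{r_1},\dots,z^{r_k})=(\iota^*)^{n'-n}\,\Omega[X_k]\,g^\br\,\delta_{n'}.
\]

We evaluate this from right to left, writing $v=\Pi_\mu\delta_m$. By Lemma \ref{lem:signs},
\[
\delta_{n'}=\sum_{\mu,T}\sqrt{P(T)}\,v*\hat T .
\]
Suppose that $T$ ends at $\rho$. Then $g^\br$ sends $v*\hat T$ to $\sum_Wg^\br_{W,\hat T}\,v*W$, where $W$ has shape $\hat\rho/\hat\mu$. The operator $[u_1\cdots u_k]\Omega[X_k]$ multiplies this by $\Theta_\rho(\bx)$, which vanishes unless $\rho\in\cH_k$. Finally, by the adjoint of Lemma \ref{lem:signs}, $(\iota^*)^{n'-n}$ sends $v*W$ to $\sqrt{P(S)}\,v*U$ if $W=U\hat S$, and to zero if $W$ is not of this form.
\end{proof}

\section{Combinatorial Applications}\label{sec:applications}

\subsection{Generating series for $(p,q,n)$-dipoles on all surfaces}

\begin{thm}\label{thm:main}
Let $\alpha\in\{1,2\}$, $n\ge3$ and $1\le p,q\le n-1$. Let $\gamma^{\lambda/\mu}_{i}(a):=[x^a]\Gamma_i^{\lambda/\mu}$, where the series $\Gamma_i^{\lambda/\mu}$ are given by \eqref{eq:Gamma} and \eqref{eq:vartheta}. Then
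\[
D^{(\alpha)}_{p,q,n}=\sum_{\substack{\mu\nearrow\nu\nearrow\lambda\\ \lambda\vdash n,\ \lambda\in\cH_2}}\frac{P(\mu,\nu)P(\nu,\lambda)}{j_\mu}\,J_\lambda\sum_{i\in\{+,-,0\}}w_i(d_\nu)\,\gamma_i^{\lambda/\mu}(p-1)\,\gamma_i^{\lambda/\mu}(n-q-1),
\]
where $d_\nu=c(\lambda/\nu)-c(\nu/\mu)$ and
\[
w_+(d)=\frac{\alpha(d+1)}{\alpha+1},\qquad w_-(d)=\frac{\alpha-d}{\alpha(\alpha+1)},\qquad w_0(d)=(d+1)(d-\alpha).
\]
The number of $(p,q,n)$-dipoles in any given surface is obtained by replacing $J_\lambda$ with $\prod_{\square\in\lambda}(t+c(\square))$ and applying \eqref{eq:surfaces}.
\end{thm}

\begin{proof}
Insert Lemma \ref{lem:two} into Lemma \ref{lem:encoding}. The operator $\Omega(1+\frac{\alpha-1}{\alpha}Q)$ acts on $\xi_+^{\lambda/\mu}$, $\xi_-^{\lambda/\mu}$ and $\xi_0^{\lambda/\mu}$ as $\alpha J_\lambda$, $J_\lambda/\alpha$ and $J_\lambda$. This gives the formula with $\lambda$ unrestricted.

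Suppose that $\lambda\notin\cH_2$. Then $\lambda$ contains the box $(2\alpha+1,3)$, which has content $0$. Each $\rho\in\{\lambda,\nu,\mu\}$ lacks at most two boxes of $\lambda$, so it contains $(\alpha+1,2)$, and $\theta_\rho=0$. If $\rho$ contains $(2\alpha+1,3)$, then $\Theta_\rho=0$ by Lemma \ref{lem:support}. If it does not, then the product of the contents of $\lambda/\rho$ is zero. In both cases $F_\rho=0$, so $\lambda$ contributes nothing.
\end{proof}

The omitted case is $D^{(\alpha)}_{1,1,2}=\pw_1^2+(\alpha-1)\pw_2$. As an example, the theorem gives
\begin{align*}
D^{(2)}_{2,2,4}&=\tfrac{16}{105}J_{(4)}+\tfrac8{21}J_{(3,1)}+\tfrac3{10}J_{(2,2)}+\tfrac2{15}J_{(2,1,1)}+\tfrac1{30}J_{(1,1,1,1)}\\
&=\pw_1^4+4\pw_1^2\pw_2+3\pw_2^2+4\pw_1\pw_3+4\pw_4 .
\end{align*}
Two of these sixteen dipoles are orientable, one in the sphere and one in the torus. The surfaces with one, two and three crosscaps carry $4$, $6$ and $4$ of them.

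\subsection{Generating series for $k$ distinguished edges}

\begin{thm}\label{thm:k}
Let $\ba$, $\bb$ and $\pi$ be attached to an instance of Problem \ref{prob:k} as in Section \ref{sec:encoding}. Let $\gamma_U(\ba):=[x_1^{a_1}\cdots x_k^{a_k}]\Gamma_U(\bx)$, where $\Gamma_U$ is given by \eqref{eq:GammaU} and \eqref{eq:chain}. The total weight of the dipoles, on orientable surfaces if $\alpha=1$ and on all surfaces if $\alpha=2$, is
\[
\sum_{\substack{\lambda\vdash n\\ \lambda\in\cH_k}}\ \sum_{\substack{\mu\vdash n-k\\ \mu\subset\lambda}}\frac{J_\lambda}{j_\mu}\sum_{U,U'}\pi_{U,U'}\,\gamma_U(\ba)\,\gamma_{U'}(\bb),
\]
where $U$ and $U'$ run over the tableaux of shape $\hat\lambda/\hat\mu$.
\end{thm}

\begin{proof}
The vectors $(\Pi_\mu\delta_m)*U$ are pairwise orthogonal, with squared norm $\alpha^mm!/j_\mu$. In particular, Lemma \ref{lem:many} shows that each $\Gamma_U$ is a polynomial. On these vectors $\Omega$ acts as $J_\lambda$, and $\pi$ acts by the matrix $(\pi_{U,U'})$. Now apply Lemma \ref{lem:encoding}. If $\lambda\notin\cH_k$, then no $\rho\in\cH_k$ contains $\lambda$, so $\Gamma_U=0$.
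\end{proof}

Every partition in this formula is described by at most $3k$ integers of size at most $n+k^2$. For fixed $k$, the number of dipoles in any surface is therefore given by sums with polynomially many terms in $n$, uniformly in the genus.

\subsection{The case $q=n-1$ and its symmetry}

\begin{thm}\label{thm:symmetry}
Let $2\le p\le n-1$. On every closed surface there is an explicit bijection between $(p,n-1,n)$-dipoles and $(n+1-p,n-1,n)$-dipoles.
\end{thm}

\begin{proof}
Number the edges $0,1,\dots,n-1$ around the root vertex, starting at the root edge. Name the sides so that the corners at this vertex form the matching $\sigma$ with pairs $\{i^+,(i+1)^-\}$, with indices modulo $n$. Let $\delta$ have pairs $\{i^+,i^-\}$. The $(p,n-1,n)$-dipoles correspond to the matchings $\tau$ with $\Lambda(\delta,\tau)=(n)$ that pair $0^+$ with a side $\ell$ of the edge $p$. The dipole is orientable exactly when every pair of $\tau$ has a plus side and a minus side.

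Since $p\geq2$, neither $\sigma$ nor $\delta$ contains $\{0^+,\ell\}$. Delete these two sides, and in each of $\sigma$ and $\delta$ pair their former partners with each other. Call the resulting matchings $\sigma'$, $\delta'$ and $\tau'$. This shortens one cycle of $\sigma\cup\tau$ and the one cycle of $\delta\cup\tau$, and changes neither number of cycles. For fixed $\ell$, it is a bijection onto the set of all $\tau'$ with $\Lambda(\delta',\tau')=(n-1)$.

\smallskip
\noindent\textbf{Case 1}: $\ell=p^-$. The new pairs are $\{1^-,(p-1)^+\}$ in $\sigma'$ and $\{0^-,p^+\}$ in $\delta'$. The edges $1,\dots,p-1$ form one cycle of $\sigma'\cup\delta'$, and the remaining sides form another. Thus $\Lambda(\sigma',\delta')$ has parts $p-1$ and $n-p$. These parts are exchanged when $p$ is replaced by $n+1-p$.

\smallskip
\noindent\textbf{Case 2}: $\ell=p^+$. The new pairs are $\{1^-,(p+1)^-\}$ and $\{0^-,p^-\}$, and $\Lambda(\sigma',\delta')=(n-1)$ for every $p$. All dipoles in this case are non-orientable.

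\smallskip
In each case, laying corresponding cycles on each other gives a relabelling of the sides that carries $(\sigma',\delta')$ for $p$ to $(\sigma',\delta')$ for $n+1-p$. In Case 1 the signs alternate around each cycle, so we may choose the relabelling to preserve signs. Apply it to $\tau'$ and restore the deleted pair. This preserves the number of faces and orientability, and hence the surface.
\end{proof}

The same construction shortens the formula at $q=n-1$.

\begin{cor}
For $2\le p\le n-1$,
\[
D^{(\alpha)}_{p,n-1,n}[t]=\sum_{\substack{\kappa\vdash n-1\\ \kappa\in\cH_1}}\frac{\theta_\kappa J_\kappa[t]}{j_\kappa}\Bigl(\alpha^2(p-1)(n-p)\,\vartheta_{\kappa,p-1}+\alpha(\alpha-1)(n-1)\,\theta_\kappa\Bigr).
\]
\end{cor}

\begin{proof}
Use the notation of the last proof. The sum of the matchings $\tau'$ is $[u]\,\Omega[u]\delta'=\sum_\kappa\theta_\kappa\Pi_\kappa\delta'$. So each case contributes $\sum_\kappa\theta_\kappa J_\kappa[t]\langle\sigma',\Pi_\kappa\delta'\rangle$. By \eqref{eq:spectral},
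\[
\langle\sigma',\Pi_\kappa\delta'\rangle=(\pw_{\Lambda(\sigma',\delta')},J_\kappa)/j_\kappa .
\]
The numerator is $\alpha^2(p-1)(n-p)\vartheta_{\kappa,p-1}$ in Case 1 and $\alpha(n-1)\theta_\kappa$ in Case 2. Case 2 occurs only for $\alpha=2$.
\end{proof}

For $\alpha=1$ this is the series determined in \cite{JS}. Case 1 identifies it with the cycle distribution of the product of a long cycle and a fixed permutation with two cycles, a central quantity computed in \cite{Stanley11}.

\section{Concluding Comments}

The sums in Theorems \ref{thm:main} and \ref{thm:k} have terms of both signs, and we do not know a formula free of cancellation. The right side of Theorem \ref{thm:main} also makes sense for indeterminate $\alpha$, if the restrictions to $\cH_1$ and $\cH_2$ are dropped. By analogy with the conjectures of Goulden and Jackson \cite{GJb}, one may ask whether its coefficients in the power sums are polynomials in $\alpha-1$ with non-negative integer coefficients. Our proofs apply only to $\alpha=1$ and $\alpha=2$.

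\end{document}
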